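\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{{\cal E}}
\title{\bf The general spherically symmetric vacuum solution\\ of $f(T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The spherically symmetric vacuum equations of $f(T)$ gravity are integrated for
arbitrary $f$ with $f'\neq0$ and for the most general real symmetric tetrad,
without assuming staticity. Apart from Einstein metrics, the solutions form two
generic families and two exceptional classes. Each generic family is given by one
quadrature and contains two arbitrary functions. Its metrics are not stationary, so
Birkhoff's theorem fails for every nonlinear $f$. The exceptional classes are the
static solutions, governed by one first-order ordinary differential equation, and
the homogeneous ones. For every $f$ with $f(0)=0$, $f'(0)=1$ and $f''(0)\neq0$ we
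construct exact asymptotically flat black holes with a smooth horizon and a
non-constant torsion scalar. Their mass can increase or decrease in vacuum.
We also show that $f'(T)$ must be constant near a smooth horizon if the tetrad is
stationary.
\end{abstract}

\section{Introduction}

Exact solutions of nonlinear gravitational field equations are rare, and most are
found by imposing symmetry. In General Relativity (GR), spherical symmetry is enough
to solve the vacuum problem completely: by Birkhoff's theorem, a single constant
describes the field outside any spherical body. The corresponding statement in a
modified theory tells us which exterior fields and which black holes that theory
allows.

In $f(T)$ gravity \cite{FF07,BF,Linder} the basic field is a tetrad, and the
Lagrangian is a function of the torsion scalar $T$. The field equations are of
second order, but they are not invariant under local Lorentz transformations of
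the tetrad \cite{LSB}. A spherically symmetric tetrad therefore contains a boost
and a rotation angle in addition to the metric functions \cite{HJKP}, and these
must be determined together with the metric.

Most work on the spherical vacuum concerns static fields. Atazadeh and Mousavi
\cite{AM} took a diagonal tetrad, imposed power-law relations on the metric
coefficients and reconstructed $f$. For that tetrad an off-diagonal equation
requires $f'(T)$ to be constant \cite{TB}, which leaves only Einstein metrics.
With a consistent real tetrad, the static problem has been reduced to two
equations \cite{GG}, and perturbative solutions \cite{DI,BGGSP} and special exact
ones \cite{BC,GG,CLHM} are known. Further exact solutions use a complex tetrad
\cite{BGGSP,AGGE}. For static real tetrads, smooth horizons are obstructed
\cite{DIS}, and $T$ was found to diverge at a horizon \cite{CLL}. Tetrads regular
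on the horizon are known when $T=0$ \cite{Frob,Ahmad}, but then the metric is that
of GR. Ahmad \cite{Ahmad} recently proved a rigidity theorem for stationary
exteriors near Kerr--AdS in the quadratic theory, and left open whether a regular
matched exterior with varying $T$ exists outside its hypotheses.

Much less is known about time-dependent fields. Birkhoff's theorem was obtained
for restricted tetrads in \cite{MW,TB}, while \cite{BGGSP} concluded that for the
general tetrad the equations could not be solved without first choosing $f$. The
closest work to the present one is that of Coley, Landry, van den Hoogen and McNutt
\cite{CLHM}. They wrote down the general equations and showed that the
antisymmetric ones split into two cases. They then studied solutions with a fourth
symmetry: static, homogeneous or self-similar.

Here we impose no ansatz and no fourth symmetry, and we leave $f$ arbitrary. The
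key observation is that the Misner--Sharp mass \cite{MS}, after subtraction of a
cosmological term depending on $T$, is constant on the level sets of $T$. With $T$
and the areal radius as coordinates, the field equations then reduce to algebraic
relations and one quadrature. The resulting structure resembles that of Tolman's
dust solutions \cite{Tolman}, although no matter is present. To our knowledge, the
two generic families found in this way, the completeness of the classification,
and the black holes constructed from it are new.

The plan is as follows. Section 2 recalls the theory and derives its spherically
reduced equations. Section 3 obtains the mass function and solves the possible
cases in turn. The generic families are in subsections 3.2 and 3.3, the black holes
are in 3.2.2, and the full classification is stated in 3.5. Section 4 contains the
conclusions.

\section{$\mathbf{f(T)}$ gravity theory}

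\subsection{Field equations}

Let $e^I$, $I=0,1,2,3$, be a real smooth coframe, with metric
$g=\eta_{IJ}e^Ie^J$ and $\eta={\rm diag}(1,-1,-1,-1)$. We set the flat spin
connection to zero, which is a gauge choice in the covariant formulation
\cite{KS}. The torsion is then $de^I$, and
\begin{equation}\label{Tdef}
T=\tfrac14T^{\rho\mu\nu}T_{\rho\mu\nu}+\tfrac12T^{\rho\mu\nu}T_{\nu\mu\rho}
-T^{\nu}{}_{\mu\nu}T^{\rho\mu}{}_{\rho}.
\end{equation}
The vacuum action is ${\cal S}=\int d^4x\,|e|f(T)$. We assume that $f$ is smooth
on an interval on which $F=f'(T)$ does not vanish. In particular, $f$ has at most
one zero there. Define
\begin{equation}\label{UW}
U=\frac T2-\frac{f}{2F},\qquad W=\frac T2-\frac{f}{4F}.
\end{equation}
These functions of $T$ satisfy
\begin{equation}\label{UWid}
dU=\frac{f\,dF}{2F^2},\qquad W-U=\frac f{4F},\qquad 2W-U=\frac T2 .
\end{equation}
The field equations have the form \cite{LSB,BGGSP}
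\begin{equation}\label{4d}
F\,(G_{\mu\nu}-Ug_{\mu\nu})+S_{\nu\mu}{}^{\sigma}\partial_\sigma F=0,
\end{equation}
where $G_{\mu\nu}$ is the Einstein tensor and the superpotential $S$ is linear in
the torsion. We use (\ref{4d}) only when $F$ is constant. Otherwise we work
directly from the action.

\subsection{Spherically reduced field equations}

The general spherically symmetric tetrad \cite{HJKP} can be written as
\begin{equation}\label{tetrad}
e^0=\theta^0,\qquad
e^i=n^i\theta^1+R\left[\cos\chi\,dn^i+\sin\chi\,(n\times dn)^i\right],
\end{equation}
where $n$ is the unit position vector on $S^2$. Here $(\theta^0,\theta^1)$ is an
arbitrary coframe on the two-dimensional space of spheres, and $R>0$ and $\chi$
are functions on that space. The line element is
\begin{equation}\label{metric}
ds^2=(\theta^0)^2-(\theta^1)^2-R^2d\Omega^2 .
\end{equation}
Let $D_0,D_1$ be the vector fields dual to $\theta^0,\theta^1$, and put
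$\omega=\theta^0\wedge\theta^1$. Define $y$ and $k$ by
\begin{equation}\label{yk}
d\theta^0=-y\,\omega,\qquad d\theta^1=k\,\omega,
\qquad\mbox{so that}\qquad [D_0,D_1]=yD_0-kD_1 .
\end{equation}
We also write
\begin{equation}\label{notation}
A=D_0R,\quad B=D_1R,\quad c=\cos\chi,\quad X=B-c,\quad \Phi=B^2-A^2 .
\end{equation}

To compute $T$, complete $n$ to a right-handed orthonormal triad $(n,n_2,n_3)$.
Write $dn=n_2\sigma^2+n_3\sigma^3$ and
$\theta^2+i\theta^3=Re^{i\chi}(\sigma^2+i\sigma^3)$. The components of $de^I$
along the time direction and along $n,n_2,n_3$ are
\[
{\cal T}^0=d\theta^0,\qquad
{\cal T}^1=d\theta^1+2j\,\theta^2\wedge\theta^3,\qquad
{\cal T}^2+i{\cal T}^3=(\xi+i\zeta)\wedge(\theta^2+i\theta^3),
\]
where $j=\sin\chi/R$, $\xi=(A\theta^0+X\theta^1)/R$ and $\zeta=d\chi+j\theta^1$.
With $\xi^2=\xi_0^2-\xi_1^2$ and $\zeta^2=\zeta_0^2-\zeta_1^2$, the three terms of
(\ref{Tdef}) are
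\[
\tfrac12(k^2-y^2)-2j^2+\xi^2+\zeta^2,\quad
\tfrac12(k^2-y^2)+\xi^2-\zeta^2+4j\zeta_1,\quad
(y+2\xi_1)^2-(k+2\xi_0)^2 .
\]
Their sum gives
\begin{equation}\label{T}
R^2T=2(X^2-A^2)+4R(Xy-Ak)+2(1-c^2)-4RD_1c ,
\end{equation}
or equivalently
\begin{equation}\label{Tform}
R^2T\,\omega=2(1+\Phi)\,\omega-4R\,(B\,d\theta^0+A\,d\theta^1)+4\,d(Rc\,\theta^0).
\end{equation}

The rotation group is compact, and (\ref{tetrad}) contains every invariant tetrad.
By symmetric criticality \cite{Palais}, the full field equations are therefore
equivalent to those of the reduced action ${\cal S}_2=\int R^2f\,\omega$. Its
variation is
\[
\delta{\cal S}_2=\int\left[F\,\delta(R^2T\omega)-2FU\,\delta(R^2\omega)\right].
\]
Keep $R$ fixed, and take $\delta\theta^0=\alpha\theta^0+\beta\theta^1$ and
$\delta\theta^1=\gamma\theta^0+\lambda\theta^1$. Then
\[
\delta\omega=(\alpha+\lambda)\omega,\qquad
\delta A=-\alpha A-\gamma B,\qquad \delta B=-\beta A-\lambda B .
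\]
Inserting these in (\ref{Tform}) and integrating by parts, we find
\[
\delta{\cal S}_2=4\int R\left(\lambda\E_1-\gamma\E_2+\beta\E_3-\alpha\E_4
-\sin\chi\,D_1F\,\delta\chi\right)\omega ,
\]
where, with $P=(\Phi-1+UR^2)/(2R)$,
\begin{equation}\label{E}
\begin{aligned}
\E_1&=D_0(FA)-FyB-FP, &\qquad \E_3&=FD_0B+XD_0F-FyA,\\
\E_2&=D_1(FA)-FkB, & \E_4&=FD_1B+XD_1F-FkA+FP .
\end{aligned}
\end{equation}
The field equations are thus
\begin{equation}\label{eom}
\E_1=\E_2=\E_3=\E_4=0,\qquad \sin\chi\,D_1F=0,
\end{equation}
together with the equation obtained by varying $R$. The last one is redundant
wherever $dR\neq0$. Indeed, ${\cal S}_2$ is invariant under diffeomorphisms, so
(\ref{eom}) implies that the coefficient of $\delta R$, multiplied by $dR$,
vanishes.

Applying the commutator (\ref{yk}) to $R$ gives the identity
\begin{equation}\label{anti}
\E_3-\E_2=XD_0F-AD_1F .
\end{equation}
The vanishing of (\ref{anti}) and the last equation of (\ref{eom}) are the two
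antisymmetric equations of \cite{CLHM}.

\section{Spherically symmetric vacuum solutions of $f(T)$ gravity}

For any tetrad (\ref{tetrad}), define functions $m$, $\mu$ and $\Psi$ by
\begin{equation}\label{mmu}
\Phi=1-\frac{2m}{R}-\frac{U}{3}R^2,\qquad
cB=\Psi=1-\frac{\mu}{R}-\frac{W}{3}R^2 .
\end{equation}
The terms containing $y$ and $k$ cancel in the following combination of (\ref{E}):
\[
(B\E_3-A\E_1)\,\theta^0+(B\E_4-A\E_2)\,\theta^1
=\tfrac12F\,d\Phi+(\Phi-\Psi)\,dF+FP\,dR .
\]
By (\ref{UWid}) and (\ref{mmu}),
\[
d\Phi=-\frac{2\,dm}R-\frac{fR^2}{6F^2}\,dF-2P\,dR,\qquad
\Phi-\Psi=\frac{\mu-2m}{R}+\frac{fR^2}{12F}.
\]
Hence we have the identity
\begin{equation}\label{key}
(B\E_3-A\E_1)\,\theta^0+(B\E_4-A\E_2)\,\theta^1
=-\frac1R\left[F\,dm+(2m-\mu)\,dF\right].
\end{equation}
Every solution therefore obeys
\begin{equation}\label{mass}
d(F^2m)=F\mu\,dF .
\end{equation}
Where $dF\neq0$, equation (\ref{mass}) shows that $m$, and then $\mu$, is locally a
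function of $F$ alone. So is $T$, since $dF=f''dT$.

It is useful to label the level sets by a parameter $v$. By {\it data} we mean three
smooth functions $T(v)$, $m(v)$, $\mu(v)$ satisfying (\ref{mass}) with
$F=f'(T(v))$. Where $f''\neq0$ one can take $v=T$, choose $m(T)$ freely and obtain
$\mu$ from (\ref{mass}). A general label also allows intervals on which $T$ is
constant. Given data, (\ref{mmu}) makes $\Phi$ and $\Psi$ explicit functions of
$(v,R)$. With subscripts denoting partial derivatives, they satisfy
\begin{equation}\label{Rid}
\Phi_R=-2P,\qquad 2\,\partial_R\left[R\,(1+\Phi-2\Psi)\right]=R^2\,T(v).
\end{equation}

To verify a proposed solution, we first evaluate (\ref{E}) with $F$ and $U$
computed from the prescribed function $T(v)$. The identities (\ref{anti}) and
(\ref{key}) still hold, because they use only (\ref{yk}) and (\ref{UWid}). We then
check that the torsion scalar (\ref{T}) of the tetrad equals $T(v)$.

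A continuous function is either nonzero or identically zero near each point of an
open dense set. We apply this in turn to $dF$, $\sin\chi$, $A$ and $B$. Note that
$R$ cannot be constant on an open set where $dF\neq0$. If it were, $\E_1=0$ would
give $P=0$, so $U=1/R^2$ would be constant. By (\ref{UWid}), $f$ would then vanish
on an interval.

\subsection{Solutions with $F=F_0$}

If $F$ is constant, so is $U$, and (\ref{4d}) is Einstein's vacuum equation with
cosmological constant $\Lambda=U$. The metric is locally Schwarzschild--(anti-)de
Sitter or Nariai. Any tetrad of such a metric with constant $F(T)$ and
$U(T)=\Lambda$ is a solution. This case is well known \cite{FF11,TB}.

\subsection{Solutions with $\sin\chi=0$, $A\neq0$}

The reflection $e^i\to-e^i$ reverses the sign of $c$, so we can take $c=1$. Then
(\ref{mmu}) gives
\begin{equation}\label{I-ABX}
B=\Psi,\qquad X=-\frac{\mu}{R}-\frac W3R^2,\qquad
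A^2=\Psi^2-\Phi=X^2-\frac{2(\mu-m)}{R}-\frac T6R^2 .
\end{equation}
Suppose that $dF\neq0$. By (\ref{anti}), $dF$ is proportional to
$A\theta^0+X\theta^1=dR-\theta^1$. Since $(dR-\theta^1)\wedge dR=A\,\omega\neq0$,
we can use $(v,R)$ as coordinates, and $dR-\theta^1=AN\,dv$ for some $N\neq0$.
Hence
\begin{equation}\label{I}
\theta^0=BN\,dv-\frac XA\,dR,\qquad \theta^1=dR-AN\,dv,\qquad \chi=0 .
\end{equation}
For this coframe $\omega=N\,dv\wedge dR$, and
\[
D_0=A\,\partial_R+\frac1N\,\partial_v,\qquad
D_1=B\,\partial_R+\frac X{AN}\,\partial_v,\qquad k=\frac{(AN)_R}{N}.
\]
Using $P=AA_R-BB_R$ from (\ref{Rid}), we obtain
\[
\E_4=\frac{X(FX)_v-FA^3N_R}{AN}.
\]
The one remaining unknown is therefore given by a quadrature at fixed $v$:
\begin{equation}\label{I-N}
N=N_0(v)+\int^R\frac{X\,(FX)_v}{FA^3}\,dR ,
\end{equation}
where $N_0$ is arbitrary.

Conversely, take any data, allowing $F_v$ to vanish. Define the tetrad by
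(\ref{I-ABX})--(\ref{I-N}), with either sign of $A$, on a region where $A^2>0$ and
$N\neq0$. Then $D_0R=A$, $D_1R=B$ and $\E_4=0$. The right side of (\ref{key})
vanishes, so its $\theta^1$ component gives $\E_2=0$. Next,
\[
XD_0-AD_1=-A\,\partial_R
\]
annihilates $F$, so (\ref{anti}) gives $\E_3=0$. The $\theta^0$ component of
(\ref{key}) then gives $\E_1=0$.

It remains to compute the torsion scalar. The equation $X\E_3-A\E_4=0$ reads
\[
Xy-Ak=-X_R-P=\tfrac12\Phi_R-\Psi_R .
\]
Also $X^2-A^2=1+\Phi-2\Psi$. The right side of (\ref{T}) is thus
$2\,\partial_R[R(1+\Phi-2\Psi)]$, which equals $R^2T(v)$ by (\ref{Rid}). Since
$dR\neq0$, all the field equations hold. We call (\ref{I-ABX})--(\ref{I-N})
{\it family I}.

\subsubsection{Schwarzschild--de Sitter solution}

Take $T=0$ and $\mu=m$ constant, so that $U=2W=\Lambda$. We can choose
$A=X=-m/R-\Lambda R^2/6$ and $N=1$. Then
\begin{equation}\label{EF}
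\theta^0=(1+X)\,dv-dR,\qquad \theta^1=dR-X\,dv,
\end{equation}
and $ds^2=\Phi\,dv^2-2\,dv\,dR-R^2d\Omega^2$. This is the known Kerr--Schild
tetrad \cite{Frob,Ahmad}. It is smooth across the future horizon, and $v$ is the
advanced time.

\subsubsection{Asymptotically flat black hole solution}

Now let $f(0)=0$, $f'(0)=1$ and $f''(0)\neq0$, as in $f=T+f_2T^2$ with $f_2\neq0$.
Fix $m_0>0$ and $R_0>2m_0$. Choose any smooth functions $b(v)\geq0$ and
$h(v)\geq0$ supported in $[0,1]$, with $b\not\equiv0$. For small $\epsilon>0$ put
\begin{equation}\label{BHdata}
T=\epsilon b,\qquad \mu=m+\epsilon h,\qquad
Fm=m_0+\epsilon\int_0^vhF_v\,dv .
\end{equation}
These functions satisfy (\ref{mass}). We write $t=v-R$ and work on the domain
\[
{\cal D}=\{R>0,\ t>-R_0\}.
\]
In family I take $X=-x/R$ and $A=-a/R$, with
\begin{equation}\label{BH}
\begin{gathered}
x=\mu+\frac W3R^3,\qquad a=\Big(x^2-2\epsilon hR-\frac T6R^4\Big)^{1/2},\\
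N=1-\int_0^R\frac{R\,x\,(Fx)_v}{Fa^3}\,dR .
\end{gathered}
\end{equation}

{\it Regularity.} Outside the shell $0<v<1$ we have $x=a=m$ and $N=1$. There the
tetrad is (\ref{EF}) with $\Lambda=0$. Its mass is $m_0$ for $v\leq0$, and for
$v\geq1$ it is
\begin{equation}\label{mplus}
m_+=m_0+\epsilon^2\int_0^1h\,f''(\epsilon b)\,b_v\,dv .
\end{equation}
Inside the shell, $R<R_0+1$ on ${\cal D}$. On the compact rectangle
$[0,1]\times[0,R_0+1]$ the functions (\ref{BH}) are smooth for small $\epsilon$,
and uniformly
\[
x=m_0+O(\epsilon),\qquad 0\leq x-a=O(\epsilon R),\qquad N=1+O(\epsilon).
\]
The tetrad is therefore real, smooth and nondegenerate on all of ${\cal D}$, and
it solves the vacuum equations exactly. In Cartesian coordinates $(t,Rn^i)$ it
tends to the Minkowski tetrad as $R\to\infty$, with corrections $O(1/R)$.

{\it Causal structure.} The radial null vectors $L_\pm=D_0\pm D_1$ satisfy
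\[
L_\pm v=\frac{1\pm x/a}{N},\qquad L_+R=1-\frac{a+x}{R},\qquad
L_-R=-1+\frac{x-a}{R}.
\]
For small $\epsilon$ this gives $L_\pm t>0$, so $t$ is a time function and
${\cal D}$ is the future of an asymptotically flat slice. Also $L_+v>0\geq L_-v$,
so the level sets of $v$ are timelike or null. The region $v\geq1$ contains a
complete future null infinity of the Schwarzschild metric with mass $m_+$.

Outgoing radial rays obey
\[
\frac{dR}{dv}=\frac{N}{1+x/a}\Big(1-\frac{a+x}{R}\Big).
\]
Near $R=2m_0$ the right side is $\frac12(1-2m_0/R)+O(\epsilon)$. Let ${\cal H}$ be
the ray that coincides with $R=2m_+$ for $v\geq1$. By continuous dependence on
$\epsilon$, it crosses the whole shell at $R=2m_0+O(\epsilon)$. Continued to the
past, it leaves ${\cal D}$ through the initial slice.

An outgoing ray outside ${\cal H}$ cannot meet ${\cal H}$, and it stays in
${\cal D}$ because $t$ increases along it. It therefore enters the region $v\geq1$,
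$R>2m_+$ and escapes to infinity. A future-directed causal curve can cross
${\cal H}$ only inwards. Hence ${\cal H}$ is the event horizon, and it hides the
singularity at $R=0$.

{\it Mass change.} The derivative $b_v$ takes both signs. By choosing the support
of $h$ in (\ref{mplus}), we can make $m_+-m_0$ positive or negative, and $h=0$
makes it zero. If $m_+<m_0$, the horizon area must decrease somewhere. Otherwise
the ray equation for $v\leq0$ would require $R\geq2m_0$ on ${\cal H}$ at $v=0$,
whereas $R=2m_+<2m_0$ at $v=1$. We have obtained the following result.

\medskip
\noindent{\it Every smooth $f$ with $f(0)=0$, $f'(0)=1$ and $f''(0)\neq0$ admits
exact asymptotically flat vacuum black holes depending on two arbitrary
profiles. The tetrad is real and smooth for all $R>0$, including the event horizon.
The scalar $T$ is bounded, and it is non-constant both on the horizon and outside
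it. Some of these black holes lose mass and horizon area.}
\medskip

The metric in the shell differs from that of GR. As shown in subsection 3.5, it is
not stationary wherever $F_v\neq0$.

\subsection{Solutions with $\sin\chi\neq0$, $B\neq0$}

Let $dF\neq0$. Equations (\ref{eom}) give $D_1F=0$, and then (\ref{anti}) gives
$X=0$. Thus $c=B$, and (\ref{mmu}) becomes
\begin{equation}\label{II-AB}
B^2=\Psi,\qquad A^2=\Psi-\Phi=\frac{2m-\mu}{R}-\frac{f}{12F}R^2 .
\end{equation}
Since $dF\wedge dR=B\,D_0F\,\omega\neq0$, we can again use $(v,R)$ as coordinates.
By (\ref{II-AB}), $A$ cannot vanish on an open set, since $f$ would then vanish on
an interval. So we take $A\neq0$. The form $\theta^0$ is proportional to $dv$, and
$dR=A\theta^0+B\theta^1$. Hence, for some $N\neq0$,
\begin{equation}\label{II}
\theta^0=BN\,dv,\qquad \theta^1=\frac{dR}{B}-AN\,dv,\qquad \cos\chi=B .
\end{equation}
Here $D_0=A\partial_R+(BN)^{-1}\partial_v$, $D_1=B\partial_R$ and $y=(BN)_R/N$.
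It follows that $\E_3=F(B_v-AB^2N_R)/(BN)$, and so
\begin{equation}\label{II-N}
N=N_0(v)+\int^R\frac{B_v}{AB^2}\,dR .
\end{equation}

Conversely, take any data and define the tetrad by (\ref{II-AB})--(\ref{II-N}) on
a region where $0<\Psi<1$, $\Psi>\Phi$ and $N\neq0$. Then $X=0$, $D_1F=0$ and
$\E_3=0$. Identity (\ref{anti}) gives $\E_2=0$, and (\ref{key}) gives
$\E_1=\E_4=0$. From $\E_2=0$ we get $k=A_R$, so the right side of (\ref{T}) is
\[
2\,\partial_R\left[R(1-A^2-B^2)\right]
=2\,\partial_R\left[R(1+\Phi-2\Psi)\right]=R^2T(v).
\]
All the field equations therefore hold. We call (\ref{II-AB})--(\ref{II-N})
{\it family II}.

The choice $m=\mu=0$ gives an elementary example, valid where $W>0$ and $f/F<0$.
Put $H^2=-f/(12F)$. Then $A=HR$, $B^2=1-WR^2/3$ and
\[
\theta^0=\Big(N_0B-\frac{W_v}{2HW}\Big)dv,\qquad
\theta^1=\frac{dR-HR\,\theta^0}{B}.
\]
For $N_0=0$ this is the closed Friedmann universe with scale factor $(3/W)^{1/2}$,
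and the definition of $H$ is the usual vacuum Friedmann equation $f+12H^2F=0$.
A nonzero $N_0(v)$ makes the lapse inhomogeneous.

\subsection{Solutions with $A=0$ or $B=0$}

Two cases with $dF\neq0$ remain. Both have a fourth symmetry and have been studied
before \cite{GG,BGGSP,AGGE,CLHM}. We derive them to complete the classification.

\subsubsection{Static solution}

Let $c=1$ and $A=0$. Then $B\neq0$ on a dense set, because $R$ is not constant.
The same holds for $X$, because $X=0$ on an open set would give $T=0$ there.
Equation (\ref{anti}) gives $D_0F=0$, so $T$, $m$, $\mu$ and $B=\Psi$ depend only
on $R$. From $\E_2=0$ and $\E_1=0$ we get $k=0$ and $yB=-P$. Thus $y$ also depends
only on $R$, and
\begin{equation}\label{static}
\theta^0=N(R)\,dt,\qquad \theta^1=\frac{dR}{1+X},\qquad
\frac{d\ln N}{dR}=\frac{y}{1+X}.
\end{equation}
The equation $\E_3=0$ holds identically. The remaining conditions are $\E_1=0$,
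equation (\ref{T}) and $\E_4=0$, which can be written as
\[
2Ry(1+X)+X^2+2X+UR^2=0,\qquad R^2T=2X^2+4RXy,\qquad \frac{d(FX)}{dR}=Fy .
\]
Using the second in the first gives $y=-X/R-WR$. The three conditions are then
equivalent to
\begin{equation}\label{staticODE}
y=-\frac XR-WR,\qquad R^2=-\frac{2X^2}{T+4WX},\qquad
\frac{d(FRX)}{dR}=-FWR^2 .
\end{equation}
Eliminating $R$ leaves one first-order equation between $X$ and $T$.

For $f=|T|^p$ this equation separates. Assume $p\neq0,\frac12,\frac54,\frac32$,
and put $z=(2-1/p)X$ and $q=4p-6+(4p-5)z$. Equations (\ref{static}) and
(\ref{staticODE}) become
\[
zq\,d\ln R=2(2p-1+pz)\,dz,\qquad (1+z)\,q\,d\ln N=-p(2+z)\,dz .
\]
The case $q=0$ is the known power-law solution \cite{BC,GG}. Otherwise
\[
R\propto|z|^{\frac{2p-1}{2p-3}}\,|q|^{-\frac{4p^2-8p+5}{(2p-3)(4p-5)}},\qquad
N\propto|1+z|^{p}\,|q|^{-\frac{4p(p-1)}{4p-5}},
\]
which is the Schwarzschild solution for $p=1$. Exact solutions of the analogous
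power-law $f(Q)$ problem are given in \cite{DFHK,DTPC}.

\subsubsection{Homogeneous solution}

Let $\sin\chi\neq0$ and $B=0$. As in subsection 3.3, $D_1F=0$ and $c=B=0$. We can
take $A\neq0$, and $T$ depends only on $R$. Equations (\ref{eom}) give
\[
y=0,\qquad D_1A=0,\qquad kA=P,\qquad D_0(FA)=FAk .
\]
The last relation says that $\theta^1/(FA)$ is closed. Equation (\ref{T}) becomes
$R^2T=4-2UR^2$, that is, $WR^2=1$. Then $\Psi=0$ gives $\mu=2R/3$. Using
(\ref{mass}), we obtain
\begin{equation}\label{hom}
\begin{gathered}
\theta^0=\frac{dR}{A},\qquad \theta^1=FA\,d\rho,\qquad \chi=\pm\frac\pi2,\\
A^2=-\Phi>0,\qquad W(T)=\frac1{R^2},\qquad F^2m=\frac23\int FR\,dF .
\end{gathered}
\end{equation}
Conversely, (\ref{hom}) has $y=0$ and $k=D_0\ln|FA|$, so $\E_3=0$ and
$\E_4=-\E_1$. Identity (\ref{key}) gives $\E_1=\E_2=0$, and (\ref{T}) returns the
prescribed $T$. This Kantowski--Sachs solution is the continuation to $\Phi<0$ of
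the complex-tetrad solutions of \cite{BGGSP,AGGE}.

\subsection{The general solution}

The cases above exhaust all possibilities, and we have proved the main result.

\medskip
\noindent{\it Let $f$ be smooth with $f'\neq0$. Near each point of an open dense
set, every smooth real spherically symmetric vacuum tetrad is, up to coordinates
and the reflection $e^i\to-e^i$, one of the following:
\begin{enumerate}
\item a tetrad of an Einstein metric, with constant $F$ and $\Lambda=U$;
\item a member of family I, equations (\ref{I-ABX})--(\ref{I-N});
\item a member of family II, equations (\ref{II-AB})--(\ref{II-N});
\item a static solution, equations (\ref{static}) and (\ref{staticODE});
\item a homogeneous solution, equation (\ref{hom}).
\end{enumerate}
Conversely, all of these solve the vacuum equations. On any interval where
$f''\neq0$, families I and II each depend on two arbitrary functions $m(T)$ and
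$N_0(T)$.}
\medskip

Both families are nonempty for every nonlinear $f$. The values of $m$ and $\mu$ at
one value of $T$ are free, so $\Phi$ and $\Psi$ can be given any values at a chosen
point, and the required inequalities can be met. We close with three consequences.

{\it Birkhoff's theorem fails for every nonlinear $f$.} In families I and II with
$F_v\neq0$,
\[
\Phi_v=-\frac{2m_v}{R}-\frac{fF_v}{6F^2}R^2
\]
is nonzero on a dense set. The metric invariants $R$ and $\Phi$ are therefore
functionally independent. A Killing vector commuting with the rotations has no
angular part and preserves both invariants, so it vanishes. A timelike Killing
vector could be averaged over the rotations to give a commuting one that is still
timelike. Hence these metrics are not stationary.

{\it The two functions cannot be removed by a change of coordinates or frame.}
The two-dimensional Hessian of $R$ has components $D_0A-yB$, $D_0B-yA$ and
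$D_1B-kA$. By (\ref{eom}) and (\ref{anti}), $XD_0-AD_1$ is an eigenvector of this
Hessian with eigenvalue $P$. The metric alone thus determines $U$, and hence $T$,
up to a discrete ambiguity. It then determines $m(T)$ through $\Phi$, and $|N|$
through the area element $N\,dT\wedge dR$.

{\it A stationary tetrad has constant $F$ near a smooth horizon.} Stationarity
gives $dF\wedge dR=0$. Consider a horizon point, where $\Phi=0$ and $dR\neq0$.
There $|A|=|B|\neq0$, so in a neighbourhood $AB\neq0$ and $dF=\kappa\,dR$ for some
function $\kappa$. The two antisymmetric equations read
\[
\kappa A\cos\chi=0,\qquad \kappa B\sin\chi=0 .
\]
Thus $\kappa=0$, and the metric is Einstein near the horizon. If $f$ and the tetrad
are analytic, this holds on the whole connected spacetime. The argument covers
horizon-penetrating tetrads and needs no asymptotic condition.

\section{Conclusions}

We have classified the real spherically symmetric vacuum solutions of $f(T)$
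gravity for arbitrary $f$ with $f'\neq0$. The integration rests on the relation
$d(F^2m)=F\mu\,dF$, which takes the place of the constancy of the mass in GR. The
generic solution is time dependent and contains two arbitrary functions, as one
would expect of one local degree of freedom. This is consistent with the extra
modes found in Hamiltonian analyses \cite{LMM}. The static solutions, on which most
earlier work has concentrated, form an exceptional class.

The classification also explains the known obstructions to black holes
\cite{DIS,CLL} in spherical symmetry. A stationary tetrad cannot have varying
$f'(T)$ at a smooth horizon, but a time-dependent one can. Equations
(\ref{BHdata}) and (\ref{BH}) give such black holes explicitly, and they show that
the area theorem of GR does not extend to the $f(T)$ vacuum.

The results have definite limits. The classification is local and holds on an open
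dense set, so it does not list all the ways in which different cases can be joined.
It excludes complex tetrads and the degenerate solutions with $f=f'=0$ \cite{CS}.
For general $f$, the static class is reduced to a first-order equation and is not
solved in closed form. The black holes are constructed to the future of an initial
slice, and their departure from the Schwarzschild solution lasts for a finite
advanced time. Their stability, and the stationary rotating problem raised in
\cite{Ahmad}, remain open.

\begin{thebibliography}{99}
\bibitem{FF07} R. Ferraro and F. Fiorini, Phys. Rev. D {\bf 75} (2007) 084031.
\bibitem{BF} G. R. Bengochea and R. Ferraro, Phys. Rev. D {\bf 79} (2009) 124019.
\bibitem{Linder} E. V. Linder, Phys. Rev. D {\bf 81} (2010) 127301.
\bibitem{LSB} B. Li, T. P. Sotiriou and J. D. Barrow, Phys. Rev. D {\bf 83} (2011)
064035.
\bibitem{HJKP} M. Hohmann, L. J\"arv, M. Kr\v{s}\v{s}\'ak and C. Pfeifer,
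Phys. Rev. D {\bf 100} (2019) 084002.
\bibitem{AM} K. Atazadeh and M. Mousavi, Eur. Phys. J. C {\bf 73} (2013) 2272,
arXiv:1212.3764.
\bibitem{TB} N. Tamanini and C. G. B\"ohmer, Phys. Rev. D {\bf 86} (2012) 044009,
arXiv:1204.4593.
\bibitem{GG} A. Golovnev and M.-J. Guzm\'an, Universe {\bf 7} (2021) 121,
arXiv:2103.16970.
\bibitem{DI} A. DeBenedictis and S. Iliji\'c, arXiv:1609.07465.
\bibitem{BGGSP} S. Bahamonde, A. Golovnev, M.-J. Guzm\'an, J. L. Said and
C. Pfeifer, JCAP {\bf 01} (2022) 037, arXiv:2110.04087.
\bibitem{BC} S. Bahamonde and U. Camci, Symmetry {\bf 11} (2019) 1462.
\bibitem{CLHM} A. A. Coley, A. Landry, R. J. van den Hoogen and D. D. McNutt,
{\it Spherically symmetric teleparallel geometries}, arXiv:2402.07238.
\bibitem{AGGE} A. Awad, A. Golovnev, M.-J. Guzm\'an and W. El Hanafy,
Eur. Phys. J. C {\bf 82} (2022) 972.
\bibitem{DIS} A. DeBenedictis, S. Iliji\'c and M. Sossich, arXiv:2202.08958.
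\bibitem{CLL} A. A. Coley, N. T. Layden and D. F. L\'opez,
{\it On black holes in teleparallel torsion theories of gravity}, arXiv:2503.13215.
\bibitem{Frob} M. B. Fr\"ob, Eur. Phys. J. C {\bf 81} (2021) 766.
\bibitem{Ahmad} M. Ahmad, {\it Beyond Kerr--AdS: Exact local vacuum solutions in
four-dimensional quadratic teleparallel gravity}, arXiv:2612.31521.
\bibitem{MW} X.-H. Meng and Y.-B. Wang, arXiv:1107.0629.
\bibitem{MS} C. W. Misner and D. H. Sharp, Phys. Rev. {\bf 136} (1964) B571.
\bibitem{Tolman} R. C. Tolman, Proc. Natl. Acad. Sci. USA {\bf 20} (1934) 169.
\bibitem{KS} M. Kr\v{s}\v{s}\'ak and E. N. Saridakis, Class. Quantum Grav.
{\bf 33} (2016) 115009, arXiv:1510.08432.
\bibitem{Palais} R. S. Palais, Commun. Math. Phys. {\bf 69} (1979) 19.
\bibitem{FF11} R. Ferraro and F. Fiorini, Phys. Rev. D {\bf 84} (2011) 083518.
\bibitem{DFHK} F. D'Ambrosio, S. D. B. Fell, L. Heisenberg and S. Kuhn,
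arXiv:2109.03174.
\bibitem{DTPC} N. Dimakis, P. A. Terzis, A. Paliathanasis and T. Christodoulakis,
arXiv:2410.04513.
\bibitem{LMM} M. Li, R.-X. Miao and Y.-G. Miao, JHEP {\bf 07} (2011) 108,
arXiv:1105.5934.
\bibitem{CS} M. Calz\`a and L. Sebastiani, arXiv:2309.04536.
\end{thebibliography}

\end{document}
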